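\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\ep{\epsilon}
\newcommand\vt{\vartheta}
\newcommand\cA{\mathcal A}
\newcommand\cL{\mathcal L}
\newcommand\cY{\mathcal Y}
\newcommand\CI{\mathcal C^\infty}

\begin{document}

\title[Optimal decay on de Sitter-Schwarzschild space]
{The optimal rate of decay of waves on de Sitter-Schwarzschild space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact exponential rate at which smooth waves on de Sitter-Schwarzschild space approach a constant, uniformly up to the horizons, is determined for all $0<9m^2\Lambda<1$. It is the smaller of half the Lyapunov exponent of the photon sphere and the rate of the first purely damped dipole mode. The decay estimate holds at this rate itself.
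\end{abstract}

\maketitle

\section{Introduction}

This paper determines the best exponent in the decay theorem of Melrose, S\'a Barreto and Vasy \cite{MSV}. The metric is
\[
g=\mu\,dt^2-\mu^{-1}dr^2-r^2d\omega^2,\qquad
\mu=1-\frac{2m}r-\frac{\Lambda r^2}3,\qquad 0<9m^2\Lambda<1,
\]
and the horizons lie at the positive zeros $r_b<r_c$ of $\mu$. Put $\bar X=[r_b,r_c]\times\mathbb S^2$. In terms of
\begin{equation}\label{eq:tstar}
t_*=t-\frac1{\sqrt{1-9m^2\Lambda}}\int_{3m}^r\Big(1-\frac{3m}r\Big)\sqrt{1+\frac{6m}r}\;\frac{dr}\mu
\end{equation}
the metric continues analytically through both future horizons, and the level sets of $t_*$ are space-like. The function $e^{-t_*}$ is comparable to the defining function of the future temporal face in \cite{MSV}. The main theorem there says that smooth solutions of $\Box u=0$ satisfy $u-c=O(e^{-\delta t_*})$ on $\bar X$, with all derivatives, for a constant $c$ and an unspecified $\delta>0$.

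A \emph{mode} is a non-zero solution $e^{st_*}v(r)\cY_\ell(\omega)$, with $v$ smooth near $[r_b,r_c]$ and $\cY_\ell$ a spherical harmonic of degree $\ell$. The number $s$ is then a \emph{resonance}. The two rates which compete are governed by
\[
\lambda=\frac{\sqrt{1-9m^2\Lambda}}{3\sqrt3\,m},\qquad h=\sqrt{\Lambda/3},
\]
the Lyapunov exponent of the photon sphere and the Hubble constant. Let $\gamma_*$ be the least $\gamma\in(0,\lambda/2]$ for which there is a mode with $s=-\gamma$ and $\ell=1$. If there is none, let $\gamma_*=\lambda/2$.

\begin{thm}\label{thm:res}
Every non-constant mode has $\re s<-\gamma_*$, unless $\ell=1$ and $s=-\gamma_*$.
\end{thm}

The number $\gamma_*$ is given by a single real eigenvalue problem, and can be located closely.

\begin{prop}\label{prop:size}
We have
\[
\min(\lambda/2,\,0.98h)\le\gamma_*\le\min(\lambda/2,\,1.02h).
\]
In particular $\gamma_*=\lambda/2$ if $9m^2\Lambda\ge0.21$, and $\gamma_*<\lambda/2$ if $9m^2\Lambda\le0.19$.
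\end{prop}

From Theorem~\ref{thm:res} we deduce the main result.

\begin{thm}\label{thm:main}
Let $0<9m^2\Lambda<1$. If $u\in\CI([0,\infty)_{t_*}\times\bar X)$ solves $\Box u=0$, there is a constant $c$ such that for every $k$
\begin{equation}\label{eq:main}
\|u(t_*)-c\|_{\mathcal C^k(\bar X)}\le C_ke^{-\gamma_*t_*}.
\end{equation}
This statement is false with any larger number in place of $\gamma_*$. If $\gamma_*<\lambda/2$ then, in every $\mathcal C^k(\bar X)$,
\[
u=c+e^{-\gamma_*t_*}v_*(r)\,\mathbf a\cdot\omega+O(e^{-\gamma't_*}),
\]
where $\mathbf a\in\mathbb C^3$, and $v_*$ and $\gamma'>\gamma_*$ do not depend on $u$.
\end{thm}

\begin{rem}
The theorem also applies to $t_*$-derivatives of $u$, so \cite[Theorem~1.3]{MSV} holds with every exponent below $\gamma_*$ and with none above it. For $0.19<9m^2\Lambda<0.21$ the rate is still exactly $\gamma_*$, but we do not show that the change from one regime to the other happens at only one value of the parameter.
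\end{rem}

S\'a Barreto and Zworski \cite{SZ} showed that the real parts of the high-frequency resonances accumulate at $-\lambda/2$, and Bony and H\"afner \cite{BH} obtained local resonance expansions. Dyatlov \cite{Dy}, using the work of Vasy \cite{Va}, extended the expansions across the horizons and to slowly rotating black holes. These results leave a finite but unknown set of low resonances, which could decide the rate. Exponential decay, at an unspecified rate, has since been proved by physical space methods by Mavrogiannis \cite{Ma}, and on all subextremal Kerr-de Sitter spaces by Hintz \cite{Hi2}, building on Petersen and Vasy \cite{PV}.

The closest results on the rate are those of Hintz and Xie \cite{HX} and Hintz \cite{Hi1}. The latter shows, also with rotation, that the optimal exponent is $(1+o(1))h$ as $m^2\Lambda\to0$. The competition between purely damped modes and photon sphere modes is familiar from numerical work \cite{BCLP,Ja,CCDHJ}. Theorem~\ref{thm:res} settles it for all masses and all $\ell$.

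The proof rests on a positivity property. The phase in \eqref{eq:tstar} is that of Dolan and Ottewill \cite{DO}, and is also used in \cite{Ma}. In a coordinate which linearizes the associated radial flow at $r=3m$, the radial operator acts on Taylor coefficients as the generator of a Markov chain, with $s$ and $\ell$ appearing only on the diagonal. Real resonances are then controlled by the Krein-Rutman theorem, and non-real ones by a maximum principle. For $\ell=0$ we use instead a three-term recurrence of the kind introduced by Leaver \cite{Le}. The resonances lie close to the line $\re s=-\gamma_*$, so explicit constants are needed; decimals in inequalities are rounded in the safe direction.

Section~\ref{sec:geom} introduces the coordinate and the chain. Section~\ref{sec:real} treats real resonances and proves Proposition~\ref{prop:size}. Theorem~\ref{thm:res} is proved in Section~\ref{sec:res} and Theorem~\ref{thm:main} in Section~\ref{sec:wave}.

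\section{Geometry}\label{sec:geom}

By scaling we take $3m=1$ from now on, and write
\[
\vt=1-9m^2\Lambda=1-3h^2=3\lambda^2,\qquad \ep=\vt/108,\qquad \sigma=s/\lambda,\qquad L=\ell(\ell+1).
\]

\subsection{A coordinate centred at the photon sphere}
With $z=1/r$, set
\[
P=\mu/r^2=z^2-\tfrac23z^3-h^2=\lambda^2-Y^2,\qquad Y=(1-z)\sqrt{(1+2z)/3}.
\]
The zeros of $P$ satisfy $-\frac12<z_0<0<z_c<1<z_b<\frac32$. The surface gravities are $\kappa_c=z_c(1-z_c)<\lambda$ and $\kappa_b=z_b(z_b-1)>\lambda$. The tortoise coordinate $r_*$ has $\partial_{r_*}=-P\partial_z$. For a mode, $\phi=rv$ solves
\[
\partial_z(P\partial_z\phi)+\sigma(2Y\partial_z+Y')\phi=\big(\sigma^2+L+\tfrac23z-2h^2z^{-2}\big)\phi .
\]

Define $x$ in the unit disc by $z=1-6x/(1+x)^2$. This map is injective, and $Y\partial_z=-\theta$, where $\theta=x\partial_x$. The point $r=\infty$ becomes $x_\infty=2-\sqrt3$, and the zeros of $P$ become real points with $0<-x_b<x_c<x_\infty<x_0$. Substituting $\phi=(1+x)^{3/2}(1-x)^{-1/2}\chi$ gives
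\begin{equation}\label{eq:chi}
\cA\chi=\big(\sigma^2+\sigma(2\theta+1)+L\big)\chi,\qquad
\cA=\partial_x(\ep a-x^2)\partial_x+Q,
\end{equation}
where $a=(1+x)^6/(1-x)^2$ and
\[
Q=-\frac23-\frac{x^2}{(1-x^2)^2}+2h^2r^2+\ep\,\frac{(1+x)^4(11-8x+2x^2)}{(1-x)^4}.
\]
Thus $\chi=\chi_0v$ and $\cA(\chi_0v)=\chi_0\,\partial_r(r^2\mu\,\partial_rv)$, with
\[
\chi_0=\frac{\sqrt{1-x^2}}{1-4x+x^2}=\sum e_nx^n=1+4x+\tfrac{29}2x^2+54x^3+\tfrac{1611}8x^4+\cdots .
\]

\subsection{Positivity}
Let $a_n$ and $Q_n$ be the Taylor coefficients of $a$ and $Q$, taken to be zero for $n<0$. For $\chi=\sum e_ny_nx^n$, equation \eqref{eq:chi} reads
\begin{equation}\label{eq:chain}
d_ny_n=\sum_jq_{nj}y_j,\qquad d_n=\sigma^2+(2n+1)\sigma+L+q_n.
\end{equation}
Here $q_n=(1-30\ep)n(n+1)+61\ep$, $q_{nn}=0$, and
\[
q_{nj}=\big(\ep(n+1)j\,a_{n+2-j}+Q_{n-j}\big)e_j/e_n\qquad(j\ne n).
\]
Since $\cA\chi_0=0$ we have $\sum_jq_{nj}=q_n$. Note that $q_{nj}=0$ for $j>n+2$, and
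\begin{equation}\label{eq:rates}
\begin{gathered}
q_{01}=32\ep,\quad q_{02}=29\ep,\quad q_{12}=116\ep,\quad q_{13}=81\ep,\\
q_{21}=\tfrac8{29}\big(8(1-\vt)+296\ep\big),\quad q_{23}=\tfrac{7776}{29}\ep,\quad q_{24}=\tfrac{4833}{29}\ep.
\end{gathered}
\end{equation}
Define $\rho_n$ by $\chi_0r=\sum e_n\rho_nx^n$, so that $\rho_0,\dots,\rho_4=1,\frac52,\frac{125}{29},\frac{109}{18},\frac{1395}{179}$.

\begin{lemma}\label{lem:coef}
We have $e_n>0$, and $q_{nj}>0$ for $j\le n+2$, $j\neq n$. Moreover $q_{n0}=(1-\vt)q_n'+\vt q_n''$, where
\begin{gather*}
(q_1',q_2',q_3')=(2,\tfrac{110}{29},\tfrac{52}9),\qquad
(q_1'',q_2'',q_3'')=(\tfrac5{27},\tfrac{91}{783},\tfrac{91}{729}),\\
1.92n\le q_n'\le1.94n\quad(n\ge3),\qquad 0<q_n''\le\tfrac1{16}\quad(n\ge4).
\end{gather*}
Finally $\rho_n\ge1.71(n+\frac12)$ for $n\ge4$, and for all $n$
\begin{equation}\label{eq:drift}
\sum_jq_{nj}(\rho_j-\rho_n)\le2\rho_n-\tfrac23-4h^2\Big[\big(\tfrac12n(n+1)+\tfrac43\big)\rho_n-\tfrac13\Big].
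\end{equation}
\end{lemma}

\begin{proof}
The numbers $\tilde e_n=e_nx_\infty^n$ are the partial sums of the Taylor coefficients of $\sqrt{1-x_\infty^2X^2}/(1-x_\infty^2X)$. These coefficients are negative from $X^2$ on. So for $n\ge1$ the $\tilde e_n$ decrease to $(1-x_\infty^2)^{-1/2}>1.037$, with $\tilde e_2<1.042$ and $\tilde e_3<1.039$.

For $n\ge1$ the $n$th coefficients of $r$, $r^2$ and $(1+x)^4/(1-x)^4$ are
\[
\sqrt3(x_\infty^{-n}-x_\infty^n),\qquad 3n(x_\infty^{-n}+x_\infty^n),\qquad \tfrac83n(n^2+2).
\]
Hence the last fraction in $Q$ has coefficients $b_n=80,290,728,1472$ for $n=1,\dots,4$, and $8\le b_n/(n^3+2n)\le30$ for $n\ge3$. With $\iota_n=n/2$ for even $n$ and $0$ otherwise,
\[
e_nq_n'=2n(x_\infty^{-n}+x_\infty^n)-\iota_n,\qquad e_nq_n''=b_n/108-\iota_n .
\]
This gives the statements about $q_{n0}$. In particular $Q_n>0$ for $n\ge1$, which gives the positivity of the $q_{nj}$. Next,
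\[
\rho_n=1+\sqrt3\sum_{j=1}^n(1-x_\infty^{2j})\,\tilde e_{n-j}/\tilde e_n\ge1.723n+0.81\qquad(n\ge2).
\]
For \eqref{eq:drift}, use $\cA(\chi_0r)=\chi_0(2r-\frac23-4h^2r^3)$. At $\vt=0$ this identity says
\[
2\chi_0r^3=\Big(\theta(\theta+1)+\frac83+\frac{x^2}{(1-x^2)^2}\Big)(\chi_0r)-\frac23\chi_0 ,
\]
which bounds the coefficients of $\chi_0r^3$ from below as required.
\end{proof}

\begin{lemma}\label{lem:bdd}
For a mode, $\chi$ is holomorphic in $|x|<x_\infty$ and the sequence $y_n$ converges. If all $y_n$ are positive, so is their limit. This holds for any real $L$.
\end{lemma}

\begin{proof}
A solution which is smooth at a regular singular point is analytic there. So $\chi$ continues through $x_b$ and $x_c$, and its only possible singularity in $|x|\le x_\infty$ is $x_\infty$. There $v$ has exponents $0$ and $3$. Therefore $(1-x/x_\infty)\chi$ is $\mathcal C^2$ on the closed disc, and its Taylor series converges at $x_\infty$. The partial sums are $\tilde e_ny_n$, so $y_n\to v(x_\infty)$. If $v(x_\infty)=0$ then $\chi\to0$ as $x\uparrow x_\infty$, which is impossible when the coefficients are positive.
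\end{proof}

\section{Purely damped modes}\label{sec:real}

Fix $R\in(x_c,x_\infty)$ and give power series $\sum c_nx^n$ the norm $\sum|c_n|R^n$. For real $\sigma$ the matrix of $\cA-2\sigma\theta$ has diagonal $-q_n-2\sigma n$ and is non-negative off the diagonal. Its weighted $n$th column sum is $(\ep a(R)R^{-2}-1)n^2+O(n)$. The leading coefficient is negative, because $P<0$ at $x=R$.

For large real spectral parameter the resolvent is therefore given by a Neumann series around the diagonal. It is compact and its entries are strictly positive. By the Krein-Rutman theorem for irreducible operators \cite[Chapter~V]{Sc}, the largest real eigenvalue $\mathcal E(\sigma)$ is algebraically simple, with strictly positive right and left eigenvectors $\chi$ and $\pi$. These depend analytically on $\sigma$, and $\mathcal E'=-2\pi(\theta\chi)/\pi(\chi)<0$. Put
\[
\cL(\gamma)=\mathcal E(\sigma)-\sigma^2-\sigma,\qquad\sigma=-\gamma/\lambda .
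\]
This is the largest real $L$ for which \eqref{eq:chi} has a non-zero solution smooth at both horizons. It vanishes at $0$ and increases strictly on $[0,\lambda/2]$. Hence
\begin{equation}\label{eq:gstar}
\gamma_*=\max\{\gamma\in[0,\lambda/2]:\cL(\gamma)\le2\},
\end{equation}
and Theorem~\ref{thm:res} holds for real $s<0$ and $\ell\ge1$.

\begin{lemma}\label{lem:ric}
We have $\cL(\kappa_c)=2-2z_c$. If $\kappa_c<\gamma<2\kappa_c$ and $\gamma\le\lambda/2$, then
\[
2+\Big(\frac\gamma{\kappa_c}-1\Big)(1-jz_c)<\frac{z_c}\gamma\cL(\gamma)<1+\frac\gamma{\kappa_c},
\qquad j=\frac{z_b+z_c}{z_b(z_b-z_c)} .
\]
\end{lemma}

\begin{proof}
Let $v$ correspond to the positive eigenvector; it is positive at $z_c$ since $x_c>0$. With primes denoting $\partial_z$, the function $\xi=\gamma Y/\lambda-Pv'/v$ satisfies
\[
\cL(\gamma)=L[\xi]:=\frac{\xi^2-\gamma^2}P+\frac{2\xi}z-\xi',\qquad\xi(z_c)=\gamma .
\]
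Evaluating at $z_c$,
\begin{equation}\label{eq:slope}
\cL(\gamma)=2\gamma/z_c+(\gamma/\kappa_c-1)\xi'(z_c),
\end{equation}
which gives the first claim.

Now let $\kappa_c\le\gamma<2\kappa_c$ and $\gamma\le\lambda/2$. The exponents of $v$ at $z_b$ are $0$ and $\gamma/\kappa_b\in(0,1)$. So $v(z_b)\ne0$ and $\xi(z_b)=-\gamma$, and the equation gives $\xi'(z_b)<0$. It also gives $\xi'<0$ at interior points where $\xi=-\gamma$. As $z$ decreases from $z_b$, $\xi$ therefore stays above $-\gamma$. In this direction it can only blow up to $-\infty$, so it is smooth on $[z_c,z_b]$.

We compare $\xi$ with $\xi_1=\gamma z/z_c$, and with the quadratic $\xi_2$ taking the values $0,\gamma,-\gamma$ at $0,z_c,z_b$. In both cases $2\xi_i/z-\xi_i'$ is constant. So $N_i=P\cdot(L[\xi_i]-L[\xi_i](z_c))$ is a polynomial with a critical point at $0$ and a double zero at $z_c$. Its leading coefficient is positive. Since $N_1$ is cubic, $N_1>0$ on $(z_c,z_b)$. Since $N_2$ is quartic and vanishes at $z_b$, its third critical point lies in $(z_c,z_b)$, and $N_2<0$ on this interval. With $I_i=\exp(-\int((\xi+\xi_i)/P+2/z)\,dz)$,
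\[
\big(I_i(\xi-\xi_i)\big)'=I_i\big(L[\xi_i]-\cL(\gamma)\big),\qquad I_i\asymp(z-z_c)^{-\gamma/\kappa_c}\ \text{near }z_c.
\]

Suppose $\xi'(z_c)=\xi_i'(z_c)$. Then $\cL(\gamma)=L[\xi_i](z_c)$, and $I_i(\xi-\xi_i)\to0$ at $z_c$ because $\gamma<2\kappa_c$. For $i=1$ we get $\xi>\xi_1$, which fails near $z_b$. For $i=2$ the function $I_2(\xi-\xi_2)$ is negative and decreasing, although it is $O((z_b-z)^{1-\gamma/\kappa_b})$ at $z_b$. So equality of slopes never occurs.

When $\gamma=\kappa_c$ the identity $\cL(\gamma)=L[\xi_i](z_c)$ is automatic. The same argument then excludes $\xi'(z_c)\ge\xi_1'(z_c)$ and $\xi'(z_c)\le\xi_2'(z_c)$. By continuity in $\gamma$ we have $\xi_2'(z_c)<\xi'(z_c)<\xi_1'(z_c)$ throughout. Insert this in \eqref{eq:slope}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
Write $z=z_c$ and $h=zS$, where $S=\sqrt{1-2z/3}$.

For the upper bound, suppose $\gamma=1.02h<\lambda/2$. Then $h^2<0.0646$, so $z<0.285$, $S>0.9$, $z_b>1.45$ and $1-jz>0.98(1-z)$. Lemma~\ref{lem:ric} applies and gives
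\[
\cL(\gamma)>1.02S\big[2+0.98\big(1.02S+\tfrac12-\tfrac32S^2\big)\big].
\]
The right side is concave on $0.9\le S\le1$ and exceeds $2$ at both ends. So $\gamma_*<\gamma$.

For the lower bound, let $\gamma=\min(\lambda/2,0.98h)$; we show $\cL(\gamma)<2$. If $\gamma\le\kappa_c\le\lambda/2$, use monotonicity. If $\kappa_c>\lambda/2$ then $z>\frac14$, and monotonicity of $\mathcal E$ gives $\cL(\gamma)\le\cL(\kappa_c)+\frac14<2$. If $\gamma>\kappa_c$ and $z\le0.3$, the lemma gives
\[
\cL(\gamma)<0.98S+0.98^2S^2/(1-z)<1.99 .
\]
If $\gamma>\kappa_c$ and $z\ge0.3$, then $\gamma/\kappa_c\le\sqrt{(1+2z)/3}/(2z)<1.22$, and the lemma gives $\cL(\gamma)<0.7\cdot1.22\cdot2.22<2$.
\end{proof}

Put $\alpha=\gamma_*/\lambda\le\frac12$. From $\alpha^2(\frac13-h^2)\le1.02^2h^2$ we obtain
\begin{equation}\label{eq:alpha}
4h^2\ge1.03\alpha^2,\qquad\text{that is,}\qquad1-\vt\ge0.7725\alpha^2 .
\end{equation}

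\section{Resonance estimates}\label{sec:res}

It is known that the only modes with $\re s\ge0$ are the constants, even if polynomial factors in $t_*$ are allowed; see \cite{MSV} or \cite[Theorem~1.1]{Hi2}. It remains to treat non-real $s$ for $\ell\ge1$, and $-\gamma_*\le\re s<0$ for $\ell=0$. By conjugation we may assume $\im s\ge0$.

\subsection{A weight for the chain}
Let $L\ge2$ and $\sigma=-\frac12+\beta+i\tau$, with $\beta\ge\frac12-\alpha$ and $\tau>0$. Then
\[
d_n=(n+\beta+i\tau)^2+\nu_n+L-2,\qquad\nu_n=\tfrac74-(30n(n+1)-61)\ep .
\]
Set $A_n=n+\frac12-\alpha$, $d_n^*=A_n^2+\nu_n\ge\frac74$ and $\bar d_n=d_n^*+\frac{13}8g_n$. Here $g_0=-1$, $g_1=-0.28$, and for $n\ge2$
\[
g_n=1-\frac{2\nu_n}{A_n^2}\quad\text{if }\nu_n\ge0,\qquad
g_n=1-\frac{2\nu_n}{A_n^2+13/8}\quad\text{if }\nu_n<0 .
\]

\begin{lemma}\label{lem:diag}
If $\tau^2\le\frac{13}8$, then $|d_n|\ge d_n^*+g_n\tau^2$ for all $n$. If $\tau^2\ge\frac{13}8$, then $|d_n|\ge\bar d_n$ for $n\ge1$.
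\end{lemma}

\begin{proof}
Let $\Phi(A,\nu,T)=|(A+i\sqrt T)^2+\nu|$, so that $\Phi^2=(A^2+\nu-T)^2+4A^2T$. For $A\ge0$ and $A^2+\nu>0$, this function increases in $A$. It increases in $\nu$ if $T\le A^2+\nu$, and in $T$ if $T\ge\nu-A^2$. It also increases when $\nu$ and $T$ are raised by the same amount. These properties reduce both claims to $\Phi(A_n,\nu_n,T)\ge d_n^*+g_nT$ for $T\le\frac{13}8$.

For $n=0$ take the real part. For $n=1$ use $\Phi\ge A^2+\nu+T(A^2-\nu)/(A^2+\nu)$, valid for $\nu\ge0$. For $n\ge2$, projection onto the direction of $(A+i\sqrt T)^2$ gives $\Phi\ge A^2+\nu+T-2\nu T/(A^2+T)$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $H_n=\rho_n+9$. Then $S_n=\bar d_nH_n-\sum_jq_{nj}H_j$ is positive for all $n$, and $S_2,S_3\ge5$.
\end{lemma}

\begin{proof}
Write $N=n+\frac12$, $\eta=4h^2$ and $G_n=\frac{13}8g_n$. By \eqref{eq:drift},
\begin{equation}\label{eq:Sn}
S_n\ge(2+\alpha^2-2N\alpha+G_n)(\rho_n+9)-2\rho_n+\tfrac23+\eta\big[(\tfrac12N^2+\tfrac{29}{24})\rho_n-\tfrac13\big].
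\end{equation}
Since $\ep=\frac1{108}-\frac\eta{144}$, we have $\partial_\eta G_n\ge-0.77$ for $n\ge2$. So the right side increases with $\eta$ for every $n$, and by \eqref{eq:alpha} we may take $\eta=1.03\alpha^2$. Then
\[
G_2\ge0.92,\qquad G_3\ge\tfrac{13}8,\qquad G_4\ge2,\qquad G_n\ge\tfrac{13}6\quad(n\ge5).
\]
Indeed $\nu_2\le0.861$ and $\nu_3<0$. Also $A_n^2+\frac{13}8$ is at most $-8\nu_n$ for $n=4$ and $-6\nu_n$ for $n\ge5$; by concavity it suffices to check this at $\alpha=0$ and $\frac12$.

With these constants, the right side of \eqref{eq:Sn} is a quadratic in $\alpha$. For $n=0$ it is $\frac{29}{12}-10\alpha+11.03\alpha^2>0$. For $n=1,2,3,4$ it decreases on $[0,\frac12]$, and at $\frac12$ it exceeds $0.4,\ 5.6,\ 5.5,\ 3.5$ respectively. For $n\ge5$ the coefficient of $\rho_n$ is positive, so we may replace $\rho_n$ by $1.71N$. This leaves at least
\[
(0.88065N^3+3.838N+8.656)\alpha^2-2N(1.71N+9)\alpha+3.705N+38.166 .
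\]
Minus a quarter of the discriminant is at least
\[
0.338N^4+2.83N^3-66.8N^2+178N+330\ge51(N-6)^2-26|N-6|+42>0.\qedhere
\]
\end{proof}

\subsection{Non-zero angular momentum}

\begin{prop}\label{prop:high}
There is no mode with $\ell\ge1$, $\re s\ge-\gamma_*$ and $\im s>0$.
\end{prop}

\begin{proof}
Let $y\ne0$ be the bounded solution of \eqref{eq:chain} given by such a mode.

\emph{Step 1: low frequencies.} Suppose $p=8\tau^2/13\le1$. By \eqref{eq:gstar}, the positive eigenvector $y^*$ at $\sigma=-\alpha$ satisfies $\sum q_{nj}y^*_j\le d_n^*y_n^*$. Put $Z_n=(y_n^*)^{1-p}H_n^p$. The inequality between geometric and arithmetic means, with Lemmas~\ref{lem:diag} and~\ref{lem:weight}, gives
\[
\sum_jq_{nj}Z_j<\big((1-p)d_n^*+p\bar d_n\big)Z_n\le|d_n|Z_n .
\]
By Lemma~\ref{lem:bdd}, $|y_n|/Z_n\to0$. At a maximum of this ratio \eqref{eq:chain} fails. So we may assume $\tau^2\ge\frac{13}8$.

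\emph{Step 2: a priori bounds.} For $n\ge1$ put
\[
m_n=|d_n|H_n-\sum_{j\ge1}q_{nj}H_j=10q_{n0}+S_n+(|d_n|-\bar d_n)H_n>0 .
\]
If $w$ is bounded and $d_nw_n-\sum_{j\ge1}q_{nj}w_j=f_n$ for $n\ge1$, the same maximum principle gives
\begin{equation}\label{eq:max}
|w_n|\le\varpi H_n,\qquad\varpi=\sup_{j\ge1}|f_j|/m_j .
\end{equation}
Applied to $y$, this allows us to take $y_0=1$, and gives $|y_n|\le H_n/10$. The equation for $n=0$ then shows $|d_0|\le75.4\ep$.

Let $D=|\sigma|^2-L$, so that $d_0=2\beta\sigma-D+61\ep$. From the imaginary and real parts of $d_0$, and from \eqref{eq:alpha} with $\alpha\ge\frac12-\beta$, we obtain
\begin{equation}\label{eq:apriori}
\begin{gathered}
\beta\le0.274\vt,\qquad\vt\le0.807+0.7725\beta,\qquad\vt\le0.961,\\
-0.108-1.11\beta\le D\le1.263\vt .
\end{gathered}
\end{equation}

\emph{Step 3: comparison with a constant sequence.} The rate $q_{n0}$ is nearly proportional to $n$, which makes $y_n$ nearly constant for $n\ge1$. Put
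\[
k=\tfrac{32}{15}(1-\vt),\quad K=\max\Big(1,\frac{1-\vt}{0.193}\Big),\quad
\kappa=\frac k{2\sigma},\quad w_n=(1+\kappa)y_n-\kappa .
\]
Then \eqref{eq:max} applies with
\[
f_n=s_n+\kappa D-k\beta,\qquad s_n=q_{n0}-kn .
\]
We claim that
\begin{equation}\label{eq:varpi}
\varpi\le\varpi_0K+0.13\beta,\qquad
\varpi_0=\begin{cases}0.0125,&D<0,\\0.0114,&D\ge0.\end{cases}
\end{equation}
Lemma~\ref{lem:coef} and \eqref{eq:apriori} give
\begin{gather*}
-0.032(K-1)\le s_1\le0.1238+0.25\beta,\\
|s_2|\le0.0025+0.114(K-1)+0.46\beta,\\
|s_n|\le0.112Kq_{n0}+0.58\beta\quad(n=2,3),\qquad
|s_n|\le0.112q_{n0}\quad(n\ge4).
\end{gather*}
By \eqref{eq:rates}, $m_1\ge11.5|d_1|-25.59\vt$. Since $\partial_A\Phi\ge2$ for $A\ge1$ and $\nu\ge0$, we have $|d_1|\ge2.7866+2\beta$. Thus
\begin{gather*}
m_1\ge\max(11.38,\ 6+11.9k),\\
m_n\ge10q_{n0}+5\ge6+17k\quad(n=2,3),\qquad m_n\ge10q_{n0}\ge36k\quad(n\ge4).
\end{gather*}
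If $D<0$, then $|\kappa D|\le0.0425k+0.44k\beta$, and $0.0425k\le0.0175K$. The triangle inequality gives \eqref{eq:varpi}.

If $D\ge0$, then $|\sigma|^2\ge2+D$, so
\[
|\kappa D|\le\frac{0.206KD}{\sqrt{2+D}}\le K\min(0.146D,\ 0.028+0.092D).
\]
Also $\tau^2-L+2\ge\frac74+D$, whence $|d_n|\ge\Phi(n+\beta,\nu_n,\frac74+D)$. For $n=1$ this gives $|d_1|\ge2.828+0.35D+2\beta$. For $n\ge2$ we use
\[
\partial_T\Phi\ge(A^2-\nu+T)/(A^2+|\nu|+T),
\]
which is at least $\frac12$, and at least $\frac45$ if $n\ge4$. Therefore
\begin{gather*}
m_1\ge11.87+4.02D,\qquad m_n\ge10q_{n0}+5+6.6D\quad(n=2,3),\\
m_n\ge10q_{n0}+13D\quad(n\ge4).
\end{gather*}
The triangle inequality again gives the required bound on $|f_n|/m_n$, except when $n=1$ and $s_1\ge0$. In that case $\re\kappa\le0$ implies $|s_1+\kappa D|^2\le s_1^2+|\kappa D|^2$. It then suffices to note that
\[
\big(0.1238^2+(0.028+0.092D)^2\big)^{1/2}\le0.0114(11.87+4.02D)
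\]
holds at $D=0$ and $D=1.263$, hence in between by convexity. This proves \eqref{eq:varpi}.

\emph{Step 4: the sign of $\im d_0$.} The equation for $n=0$ is
\[
(1+\kappa)d_0=\ep(61\kappa+32w_1+29w_2).
\]
Multiply by $\tau(1+\bar\kappa)/\ep$ and take imaginary parts. We have $\im d_0=2\beta\tau$ and $\frac{13}{15}\le\tau^2/|\sigma|^2\le|1+\kappa|^2\le1.03^2$. Also
\[
-61\tau\im\kappa=30.5k\tau^2/|\sigma|^2\ge10.88K-44\beta .
\]
Hence
\begin{equation}\label{eq:lower}
\mathcal I:=\tau\im\big((1+\bar\kappa)(32w_1+29w_2)\big)\ge10.88K+260\beta .
\end{equation}

To bound $\mathcal I$ from above, express $w_1$ and $w_2$ by their equations. Using $|d_n|\ge2n\tau$, \eqref{eq:rates} and \eqref{eq:max},
\[
\mathcal I\le1.03\big(C\varpi+7.25|f_2|\big)+32\tau\im\frac{(1+\bar\kappa)f_1}{d_1},
\qquad C=184.1+747.4\vt .
\]
Here $C\le932$ and $C\le788-144(K-1)+578\beta$. Since $\re d_1=1+\ep+\beta+2\beta^2-D<2$ and $\im d_1=2\tau(1+\beta)$,
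\[
\im\big((1+\kappa)d_1\big)\ge0,\qquad\im\big((\sigma+\tfrac k2)d_1\big)\ge-\tau D .
\]
By the first inequality, the term $s_1$ of $f_1$ contributes nothing positive if $s_1\ge0$, and at most $1.03\cdot0.52(K-1)$ otherwise. By the second, and the identity $(1+\bar\kappa)\kappa=k(\bar\sigma+\frac k2)/(2|\sigma|^2)$, the term $\kappa D$ contributes at most $4kD^2/(2+D)$ when $D\ge0$. We estimate all other terms in absolute value.

The terms in $K-1$ coming from $s_1$ and $s_2$ total at most $1.35(K-1)$, and are absorbed by the term $-144(K-1)$ in $C$. Inside the factor $1.03$, the coefficient of $K$ is then at most
\begin{align*}
788\cdot0.0125+0.02+0.41&<10.5&&(D<0),\\
788\cdot0.0114+0.02+0.89+0.57&<10.5&&(D\ge0).
\end{align*}
The coefficient of $\beta$ is at most $129+72+6$. These come from $C\varpi$, from the multiples of $k\beta$ in $f_1$ and $f_2$, and from the bounds on $s_2$ and $D$. So $\mathcal I\le1.03(10.5K+207\beta)$, which contradicts \eqref{eq:lower}.
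\end{proof}

\subsection{Spherically symmetric modes}
Auxiliary notation in this subsection is independent of that above.

\begin{prop}\label{prop:zero}
There is no mode with $\ell=0$ and $-\gamma_*\le\re s<0$.
\end{prop}

\begin{proof}
Suppose $e^{st}U(r)$ is such a mode. Put $\delta=z_b-1$ and
\begin{gather*}
e=\frac{2\delta}{1+2\delta}\in(0,\tfrac12),\qquad f=\frac{2-e}3,\qquad g=ef,\\
b=s/\kappa_b=-b'+i\tau,\qquad v=b+\tfrac12=x+i\tau,\qquad T=\tau^2 .
\end{gather*}

\emph{Step 1: the range of $b$.} Proposition~\ref{prop:size} gives
\[
b'^2\le\frac{\lambda^2}{4\kappa_b^2}=\frac{(1-e)(3-2e)}{3(2-e)^2},\qquad
b'^2\le1.02^2\frac{h^2}{\kappa_b^2}=1.02^2\,\frac{1-2\delta}{3\delta^2}.
\]
Both bounds decrease in $e$. So $0\le x<\frac12$, and
\begin{equation}\label{eq:x}
x\ge0.059,\ 0.085,\ 0.102,\ 0.146\quad\text{for}\quad e\ge0.3,\ 0.4,\ 0.46,\ 0.48
\end{equation}
respectively. Moreover
\begin{equation}\label{eq:g}
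1-2e\ge1-4g=3h^2\lambda^2(1-e)^2/\kappa_b^2\ge b'^2/5 .
\end{equation}
For $e\le0.48$ the last inequality follows from \eqref{eq:alpha}. For $e\ge0.48$ it follows from $b'\le1.02h/\kappa_b$ and $3\lambda^2\ge0.835$.

\emph{Step 2: a recurrence.} The Darboux transform $\Psi=e^{sr_*}r\,\partial_{r_*}U$ is non-zero and solves
\[
\partial_z(P\partial_z\Psi)+2s\partial_z\Psi+(2z-2)\Psi=0 .
\]
It is analytic at $z_c$, and $(z_b-z)^{-b}\Psi$ is analytic in $|z-z_b|<z_b-z_0$. With $N=n+b$, write
\[
\Psi=\sum_{n\ge0}\Big(\frac{2(1-e)}3\Big)^n\frac{a_n}{N(N-1)}(z_b-z)^N .
\]
Then $\limsup|a_n|^{1/n}\le1+(z_b-z_c)/(z_b-z_0)<2$, and with $a_{-1}=0$
\begin{equation}\label{eq:rec}
g(n+1)(N-1)a_{n+1}-(N^2+N-e)a_n+N(N+2)a_{n-1}=0 .
\end{equation}
Let $M_2=2.56$, $M_3=2.4$, $M_4=2.3$ and $M_n=2+1/n$ for $n\ge5$. We claim that for $n\ge2$
\begin{equation}\label{eq:dom}
|N^2+N-e|\ge|N(N+2)|/M_n+g(n+1)M_{n+1}|N-1| .
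\end{equation}

For $n\ge5$, divide by $|N(N+1)|$. Since $\re N\ge4.5$, both terms on the right then decrease in $T$, so it suffices to take $T=0$. By \eqref{eq:g}, the difference of the two sides of \eqref{eq:dom}, multiplied by $4(2n+1)/(N-1)$, is at least $\frac15\big(5-(2n+2)b'\big)^2$.

For $n=2,3,4$ the difference decreases in $e$ at fixed $b$, so take $e=\frac12$. The quotient of the right side by the left is bounded and subharmonic in $\re b\ge-\frac12$, so take $\re b=-\frac12$. Now square, using $(X+X')^2\le\frac{20}{11}X^2+\frac{20}9X'^2$. The claim reduces to the positivity, for $T\ge0$, of
\[
1.115-1.723T+0.722T^2,\quad1.66-0.63T+0.68T^2,\quad0.16+2T+0.65T^2 .
\]
This proves \eqref{eq:dom}.

If $|a_n|>M_n|a_{n-1}|$ for some $n\ge2$, then \eqref{eq:rec} and \eqref{eq:dom} propagate this inequality to all larger $n$, contrary to the growth bound. So $|a_n|\le M_n|a_{n-1}|$ for $n\ge2$. No $a_n$ with $n\ge1$ can then vanish, since two consecutive zeros force $\Psi=0$. Eliminating $a_0$ from the first two equations and dividing by $b$, we find
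\begin{equation}\label{eq:root}
\big(v+\tfrac52-g-\Theta\big)(\nu-v^2)=Av+B,\qquad\Theta=2ga_2/a_1 .
\end{equation}
Here $\nu=e+\frac14$, $A=2-e-2g\in[1,2]$ and $B=1-\frac e2+2g-ge\in[1,1.143]$.

\emph{Step 3: $T\le0.4$.} We have $|\nu-v^2|^2=(\nu+T-x^2)^2+4x^2T\ge4\nu T$. If $T\ge0.4$, it follows that
\[
\re\frac{Av+B}{\nu-v^2}=\frac{B(\nu+T-x^2)+Ax(\nu-T-x^2)}{|\nu-v^2|^2}\le\frac B{\nu+T}+0.6x .
\]
With \eqref{eq:root} and $|\Theta|\le5.12g$ this gives $(\frac52-6.12g+0.4x)(e+0.65)\le1.143$. But $(\frac52-6.12g)(e+0.65)$ decreases in $e$. It exceeds $1.25$ at $e=0.4$ and $1.115$ at $e=\frac12$. In view of \eqref{eq:x} this is a contradiction.

\emph{Step 4: an enclosure for $\Theta$.} The ratios $\xi_n=a_{n-1}/a_n$ satisfy
\[
\xi_n=F_n-\frac{g(n+1)J_n}{\xi_{n+1}},\qquad
F_n=1-\frac{1-e/2}{N+2}-\frac e{2N},\qquad J_n=\frac{N-1}{N(N+2)} .
\]
For $T\le0.4$ and $n\le4$, $|J_n|$ increases in $T$. On $n-\frac12\le\re N\le n$ one finds
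\begin{gather*}
|J_2|\le0.14,\qquad\tfrac2{15}\le|J_3|\le0.139,\qquad|J_4|\le0.131,\\
0.7922\le|F_4|\le0.836,\qquad|\arg J_3|\le0.05\tau,\qquad|\arg F_4|\le0.058\tau .
\end{gather*}
From $|\xi_5|\ge1/2.2$ we get $|\xi_4/F_4-1|\le0.4548$, hence $|F_4/\xi_4-1.26|\le0.575$. Therefore
\[
|\xi_3/f-E|\le0.404e,\qquad E=F_3/f-5.04e\,J_3/F_4 .
\]

We have $1.037\le\re E\le1.205$ and $|\im E|\le0.195\tau$. For the lower bound, replace $\re F_3$ by its value at $N=2.5$ if $e\le0.4$, and at $N=2.585$ if $e\ge0.4$. The resulting bounds decrease in $e$, so it suffices to evaluate them at $e=0.4$ and $\frac12$. For the upper bound, $\re E\le(0.8032-0.061e)/f-0.8e$, which is convex in $e$. Inverting the disc gives
\[
|f/\xi_3-c|\le0.391e\quad\text{with}\quad0.82\le\re c\le1.003,\quad|\im c|\le0.19\tau .
\]

The equation for $n=2$ can be written as
\[
\xi_2=f-J_2Z,\qquad Z=3e(f/\xi_3-1)-\tfrac23(1-2e)-\tfrac13(1+e)b .
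\]
Consequently
\begin{equation}\label{eq:Z}
\begin{gathered}
|Z|\le1.173e^2+\sqrt{Z_1^2+Z_2^2T},\qquad Z_2=0.57e+\tfrac13(1+e),\\
-0.54e\le Z_1+\tfrac23(1-2e)-\tfrac13(1+e)b'\le0.009e .
\end{gathered}
\end{equation}
Put $\varkappa=|J_2Z|/f$. As $\Theta=2e/(1-J_2Z/f)$, we have $|\Theta-\Theta_0|=\varkappa\Theta_0$ for the real number $\Theta_0=2e/(1-\varkappa^2)$.

\emph{Step 5: conclusion.} Put $K=\frac52-g-\Theta_0$. Then \eqref{eq:root} becomes
\begin{equation}\label{eq:final}
\Big|v^2-\nu+\frac{Av+B}{v+K}\Big|=\frac{\varkappa\Theta_0|\nu-v^2|}{|v+K|}.
\end{equation}
We shall see that $K\ge1.185$, so $AK>B$. The expression inside the modulus on the left has imaginary part
\begin{equation}\label{eq:impart}
\tau\big(2x+(AK-B)/|v+K|^2\big).
\end{equation}
Its real part is at least
\begin{equation}\label{eq:repart}
x^2+\frac{Ax+B}{x+\frac52-g-2e}-\nu-T .
\end{equation}
In each row of the following table, \eqref{eq:impart} is at least $k\tau$, \eqref{eq:repart} is at least $W-T$, and the square of the right side of \eqref{eq:final} is at most
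\[
\Delta(T)=10^{-3}(c_0+c_1T)(e_++\tfrac14+T)^2 .
\]
By \eqref{eq:x} the rows cover all cases.
\[
\begin{array}{c|c|c|c|c|c}
[e_-,e_+]&[x_-,x_+]&k&W&c_0&c_1\\\hline
{[0,\,0.3]}&[0,\,1/4]&0.33&0.1&4.5&4.6\\
{[0.3,\,0.4]}&[0.059,\,1/4]&0.32&0.1&4.8&14.9\\
{[0.4,\,0.46]}&[0.085,\,1/4]&0.275&0.14&7.5&28.4\\
{[0.46,\,0.48]}&[0.102,\,1/4]&0.272&0.159&8.35&34.6\\
{[0.48,\,0.5]}&[0.146,\,1/4]&0.32&0.17&10.7&40.6\\
{[0,\,0.5]}&[1/4,\,1/2]&0.5&0.16&33.1&0
\end{array}
\]

The entries are obtained as follows. In every row $|\nu-v^2|\le e_++\frac14+T$. The expression \eqref{eq:repart} increases in $x$, and at $x=x_-$ the bound by $W$ is a cubic inequality in $e$.

In the first five rows, \eqref{eq:Z} gives
\begin{gather*}
|Z_1|\le\max\big(\tfrac7{12}-0.8766e_-,\ 0.009e_+-\tfrac23(1-2e_+)+\tfrac13(1+e_+)(\tfrac12-x_-)\big),\\
|Z|^2\le\tfrac52(1.173e_+^2)^2+\tfrac53\big(Z_1^2+Z_2(e_+)^2T\big).
\end{gather*}
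Hence $\varkappa^2\le0.054$, $\Theta_0\le2.12e$ and $K\ge K_-=\frac52-g(e_+)-2.12e_+$. Logarithmic differentiation shows that $|J_2|/|v+K_-|$ increases in $T$ and, at $T=0.4$, decreases in $x$. Multiplying the bound for $|Z|^2$ by the value of
\[
\big(2.12e_+/f(e_+)\big)^2|J_2|^2/|v+K_-|^2
\]
at $x=x_-$, $T=0.4$ gives $c_0$ and $c_1$. To find $k$, note that $AK-B$ decreases in $e$ at fixed $K$. So the bracket in \eqref{eq:impart} is least for $e=e_+$, $T=0.4$, $x=x_-$ and $K$ an endpoint of $[K_-,\frac52]$.

In the last row $|Z_1|\le\frac23-0.793e$. By convexity in $e$, \eqref{eq:Z} gives $|Z|\le1.75f$. Hence $\varkappa\le0.245$, $\Theta_0\le1.065$ and $|v+K|\ge1.435$, and we take $k=2x_-$.

Equation \eqref{eq:final} now implies $(W-T)_+^2+k^2T\le\Delta(T)$. However, in each row
\[
\Delta(0.2)<0.2k^2,\qquad\Delta(0.4)<0.4k^2,\qquad\Delta(0)<k'(W-k'/4),
\]
where $k'=k^2-5(\Delta(0.2)-\Delta(0))$. Since $\Delta$ is convex, the first two inequalities exclude $0.2\le T\le0.4$. For $T\le0.2$, convexity gives $(W-T)_+^2+k'T\le\Delta(0)$, which contradicts the third.
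\end{proof}

Propositions~\ref{prop:high} and~\ref{prop:zero}, together with \eqref{eq:gstar}, prove Theorem~\ref{thm:res}.

\section{Asymptotics of waves}\label{sec:wave}

We use the following results of Dyatlov \cite[Theorems~1 and~2, and \S1.1]{Dy}, in the non-rotating case.
\begin{enumerate}
\item In any half-plane $\re s>-\Gamma$ the resonances are discrete. Apart from finitely many, they are given by
\[
s=\lambda\big(-j-\tfrac12\pm i(\ell+\tfrac12)\big)+O(\ell^{-1}),\qquad j=0,1,\dots,\quad\ell\to\infty .
\]
\item Suppose the line $\re s=-\Gamma$ has positive distance from the resonances. Then a solution with smooth Cauchy data on a slightly enlarged slice satisfies
\begin{equation}\label{eq:exp}
u=\sum_{\re s>-\Gamma}e^{st_*}u_s+O(e^{-\Gamma t_*}).
\end{equation}
Each term solves the wave equation, and each $u_s$ is a polynomial in $t_*$ with smooth coefficients. For large $|s|$, $u_s$ is independent of $t_*$ and is $O(|s|^{-\infty})$.
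\end{enumerate}
The expansion is stated in \cite{Dy} in $H^1$. The polynomial bounds on the resolvent and its residues in \cite[\S1.1]{Dy} hold in Sobolev spaces of every large order. So for smooth data the contour deformation given there yields (2) in every $\mathcal C^k(\bar X)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend the Cauchy data of $u$ smoothly past the horizons. By finite speed of propagation this does not alter $u$ on $[0,\infty)\times\bar X$. By (1), we may apply \eqref{eq:exp} with $\Gamma$ slightly larger than $\gamma_*$. The terms with $\re s\ge0$ reduce to a constant. By (2), those with $\re s<-\gamma_*$ sum to $O(e^{-\gamma_*t_*})$. If $\gamma_*<\lambda/2$, we can choose $\Gamma$ so that there are none of the latter.

By Theorem~\ref{thm:res}, the only other possible term has $s=-\gamma_*$ and $\ell=1$. It can occur only if $\cL(\gamma_*)=2$. Its leading radial coefficient in $t_*$ then corresponds to the positive eigenvector $\chi$ of Section~\ref{sec:real}. If a power of $t_*$ occurred, there would be a function $\chi_1$, holomorphic in $|x|<x_\infty$, with
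\[
\big(\cA+2\alpha\theta-\mathcal E(-\alpha)\big)\chi_1=(2\theta+1-2\alpha)\chi .
\]
The left eigenvector $\pi$ annihilates the left side. It is positive on the right side, because $\alpha\le\frac12$. So no such power occurs. This proves \eqref{eq:main}, and the expansion for $\gamma_*<\lambda/2$ with $v_*=\chi/\chi_0$.

Finally, let $\gamma>\gamma_*$. There is a mode with $-\gamma<\re s<0$. If $\gamma_*<\lambda/2$ it is the dipole mode, and if $\gamma_*=\lambda/2$ it is given by (1) with $j=0$ and $\ell$ large. This mode is a smooth solution which tends to zero and is not $O(e^{-\gamma t_*})$.
\end{proof}

\end{document}
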